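\documentclass[12pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{trm}{Theorem}[section]
\newtheorem{lem}[trm]{Lemma}
\newtheorem{prop}[trm]{Proposition}
\newtheorem{cor}[trm]{Corollary}
\newtheorem*{defin}{Definition}
\newtheorem*{mtrm}{Main Theorem}
\newcommand{\cH}{\check{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ztwo}{\mathbb{Z}_2}
\newcommand{\sm}{\setminus}

\begin{document}

\begin{center}
\textbf{\LARGE Limits of Closed Surfaces\\[0.2cm] via Poincar\'e Duality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Dott's description of the Gromov-Hausdorff limits of closed length surfaces with fixed connectivity number. Whyburn's theorem on limits of 2-spheres is not assumed and follows as a special case.
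\end{abstract}

\section{Introduction}

The length metrics on a closed connected smooth manifold of dimension at least three have a great variety of Gromov-Hausdorff limits. By work of Ferry and Okun, these include all simply connected compact ANRs with a length metric (cf.\ \cite[p.~1866]{FO95}). Surfaces are far more rigid, and Dott \cite{Dot24a} determined their limits completely. His proof passes through a detailed study of the fundamental groups of the limit spaces. Here we show that duality on the approximating surfaces gives a more direct route.

We recall the terminology. A \emph{continuum} is a non-empty compact connected metrizable space, and a \emph{Peano space} is a locally connected continuum. A set is \emph{cyclicly connected} if any two of its points lie on a Jordan curve contained in it. The \emph{maximal cyclic subsets} of a Peano space are its maximal cyclicly connected subsets with more than one point. Surfaces are connected, and a \emph{length surface} is a length space homeomorphic to a surface. A closed surface $S$ has the \emph{connectivity number} $c(S)=\dim H_1(S;\Ztwo)=2-\chi(S)$.

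\begin{defin}
A \emph{generalized cactoid} is a Peano space $Y$ in which every maximal cyclic subset $T$ is a closed surface and all but finitely many are 2-spheres. We put $c(Y)=\sum_T c(T)$.
\end{defin}

A \emph{metric 2-point identification} of a space is, up to isometry, the metric quotient obtained by gluing two distinct points.

\begin{mtrm}[Dott \cite{Dot24a}]
For $c\in\mathbb{N}_0$ and a compact length space $X$, the following are equivalent:
\begin{itemize}
\item[1)] Some sequence of closed length surfaces of connectivity number $c$ converges to $X$ in the Gromov-Hausdorff sense.
\item[2)] There are $k\in\mathbb{N}_0$ and a geodesic generalized cactoid $Y$ with $c(Y)\le c-2k$ such that $X$ arises from $Y$ by $k$ successive metric 2-point identifications.
\end{itemize}
\end{mtrm}

For $c=0$ the implication from 1) to 2) is due to Whyburn (cf.\ \cite[p.~419]{Why35}). Young conjectured part of the general result (cf.\ \cite[p.~348]{You49}), and Roberts and Steenrod \cite{RS38} had met such spaces as monotone images of surfaces.

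Dott proves this implication by induction on $c$, collapsing small non-contractible curves. When there are none, he applies Whyburn's theorem locally. He then identifies the maximal cyclic subsets by means of a free product formula for the fundamental group and the free indecomposability of surface groups. This requires a remetrization of cactoids and stability theorems of Petersen \cite{Pet93} and Sormani and Wei \cite{SW01}. His route also yields further topological properties of the limits, which we do not discuss. We know of no other proof; the extension to surfaces with boundary \cite{Dot24b} builds on the closed case.

Our proof uses none of these steps and treats all $c$ at once. It has three parts.
\begin{itemize}
\item Each identification creates a cohomology class whose cup products vanish. By Poincar\'e duality it uses up two of the $c$ available dimensions. This gives the bound $c-2k$.
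\item A local cut point of a maximal cyclic subset can be split in two. By the bound, finitely many splittings remove all such points.
\item Duality also shows that each maximal cyclic subset then satisfies, locally, the hypotheses of the Kline sphere characterization \cite{Bin46}. Hence it is a surface.
\end{itemize}
The Kline characterization, a purely topological criterion for the 2-sphere, is the only input beyond standard textbook material.

Several of the ideas have a history. The cup product argument adapts the classical bound for the rank of a free quotient of a surface group. Local versions of the Kline characterization were given by Young \cite{You47} and Slocum \cite{Slo72}. Transferring loops to nearby length spaces is a standard device (cf.\ \cite[Section~7.5]{BBI01}). For the converse we keep Dott's plan of passing to finite wedge sums and opening the glued points into necks. However, we find the wedge sums as subsets of $Y$, which avoids iterated limits of quotients, and we make the necks by the slit construction familiar from Riemann surfaces.

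The method also recovers Dott's refinement for a fixed surface.

\begin{cor}[Dott \cite{Dot24a}]\label{cor_fixed}
Let $S$ be a closed surface and $c=c(S)$. A compact length space $X$ is a limit of length spaces homeomorphic to $S$ if and only if statement 2) above holds for some $Y$ with these additional properties:
\begin{itemize}
\item[a)] If $S$ is orientable, so is every maximal cyclic subset of $Y$.
\item[b)] If $S$ is non-orientable and $c(Y)=c$, some maximal cyclic subset of $Y$ is non-orientable.
\end{itemize}
\end{cor}

Section~\ref{sec_prel} collects the background. Sections~\ref{sec_lim} and~\ref{sec_appr} prove the two implications of the Main Theorem. Section~\ref{sec_or} is needed only for Corollary~\ref{cor_fixed}.

\section{Preliminaries}\label{sec_prel}

\subsection{Length Spaces and Gromov-Hausdorff Convergence}

Our reference is \cite{BBI01}. Geodesics are shortest paths. A compact length space is geodesic and has connected balls, so it is a Peano space. If $A$ is a non-empty closed subset of a compact metric space $Z$, the quotient $Z/A$ carries the metric
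\begin{equation}\label{eq_quot}
d([x],[y])=\min\{d(x,y),\ d(x,A)+d(y,A)\}.
\end{equation}
Metric 2-point identifications are the case $|A|=2$. So are metric wedge sums, if the two parts of a disjoint union are placed at infinite distance.

A Gromov-Hausdorff convergent sequence and its limit embed isometrically into a common metric space in which the convergence is Hausdorff convergence. By the Kuratowski embedding we may take this to be a normed space $E$. We write $N_\delta(A)$ for the open $\delta$-neighborhood of $A$ in $E$.

\begin{lem}\label{lem_transfer}
Let $Z\subset E$ be compact and geodesic in the restricted metric.
\begin{itemize}
\item[1)] Every loop in $N_\delta(Z)$ has uniform distance at most $5\delta$ from a loop in $Z$.
\item[2)] For every continuum $K\subset N_\delta(Z)$ there is a continuum $K'$ with $Z\cap N_\delta(K)\subset K'\subset Z\cap N_{5\delta}(K)$.
\end{itemize}
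\end{lem}

\begin{proof}
1) Divide the loop into paths of diameter less than $\delta$. Move the division points into $Z$ by less than $\delta$, and join consecutive ones by geodesics of $Z$. These have length less than $3\delta$.

2) Any two points of $K$ are joined by a finite chain in $K$ with steps less than $\delta$. Moving such chains into $Z$, we can join any two points of $Z\cap N_\delta(K)$ by a chain in this set with steps less than $3\delta$. So the union of the $3\delta$-balls of $Z$ centered in this set is connected. Let $K'$ be its closure.
\end{proof}

We will construct length metrics twice, both times by pulling back lengths. For a map $f$ into a metric space, the \emph{$f$-length} of a path $\gamma$ is the length of $f\circ\gamma$.

\begin{lem}\label{lem_pull}
Let $f$ be a continuous map with finite fibers from a continuum $M$ to a metric space. Let $d_f(m,m')$ be the infimum of the $f$-lengths of paths from $m$ to $m'$. Suppose that, for every $m$, we have $d_f(m,m')\to0$ as $m'\to m$. Then $d_f$ is a length metric inducing the topology of $M$, and $f$ is 1-Lipschitz for it.
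\end{lem}

\begin{proof}
The pseudometric $d_f$ is finite because $M$ is connected. For $m\ne m'$, choose an open neighborhood $U$ of $m$ whose closure contains neither $m'$ nor another point of the fiber through $m$. Every path from $m$ to $m'$ meets $\partial U$, so $d_f(m,m')\ge d(f(m),f(\partial U))>0$. The identity $M\to(M,d_f)$ is continuous, hence a homeomorphism. The $d_f$-length of a path is at most its $f$-length, so $d_f$ is a length metric. The last claim is clear.
\end{proof}

\subsection{Topology of Peano Spaces}

We use the following standard facts from \cite{Why42}. A Hausdorff quotient of a Peano space is a Peano space. A connected open subset $U$ of a Peano space is arcwise connected, and each compact subset of $U$ lies in the interior of a continuum in $U$. A continuous surjection between continua is \emph{monotone} if its fibers are connected, and then preimages of connected sets are connected.

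A \emph{cut point} of a connected space is a point with disconnected complement. A \emph{local cut point} is a cut point of some connected open subset. If there are no local cut points, a connected open set stays connected when finitely many points are removed.

\begin{lem}[cf.\ {\cite[Chapter IV]{Why42}}]\label{lem_cyclic}
Let $Y$ be a Peano space.
\begin{itemize}
\item[1)] Every Jordan curve lies in a maximal cyclic subset, and two distinct maximal cyclic subsets share at most one point.
\item[2)] A maximal cyclic subset $T$ is a Peano space without cut points. Its intersection with any connected subset of $Y$ is connected or empty.
\item[3)] Each component of $Y\sm T$ has exactly one boundary point. Sending each component to this point defines a monotone retraction $r_T\colon Y\to T$.
\end{itemize}
\end{lem}

By 2), an arc with both ends in $T$ lies in $T$. Thus $T$ is geodesic if $Y$ is. Moreover $r_T$ is constant on any other maximal cyclic subset $T'$, since $T'\sm T$ is connected and dense in $T'$.

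\begin{trm}[Kline sphere characterization, Bing {\cite[p.~644]{Bin46}}]\label{trm_kline}
A Peano space with more than one point is homeomorphic to the 2-sphere if it is separated by each of its Jordan curves and by no pair of its points.
\end{trm}

\subsection{Cohomology and Duality}

All coefficients are in $\Ztwo$, and our reference is \cite[Chapter~6]{Spa66}. We write $H$ for the singular theory and $\cH$ for \v{C}ech cohomology. They agree on surfaces. For compact $Z\subset E$, the ring $\cH^*(Z)$ is the direct limit of the rings $H^*(N_\delta(Z))$ as $\delta\to0$. For a compact pair with $A\neq\emptyset$, the group $\cH^*(Z,A)$ is the reduced \v{C}ech cohomology of $Z/A$.

For a closed surface $S$ we need two consequences of Poincar\'e duality:
\begin{itemize}
\item[(D1)] The cup product $H^1(S)\times H^1(S)\to H^2(S)=\Ztwo$ is non-degenerate.
\item[(D2)] For every continuum $K\subset S$, the map $H_1(S\sm K)\to H_1(S)$ is injective.
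\end{itemize}
The second follows from the exact sequence of the pair, because $H_2(S,S\sm K)\cong\cH^0(K)=\Ztwo$ is generated by the image of the fundamental class.

\section{The Limit Spaces}\label{sec_lim}

Throughout this section, $X_n\subset E$ are closed length surfaces of connectivity number $c$ that converge to the compact length space $X\subset E$. We fix numbers $\delta_n\to0$ larger than the Hausdorff distances between $X_n$ and $X$.

Whenever $X$ arises from a space $Y$ by successive metric 2-point identifications, we write $q\colon Y\to X$ for the projection. We write $F\subset Y$ for the finite set of points that share their image with another point.

\subsection{Undoing the Identifications}

\begin{prop}\label{prop_count}
If $X$ arises from a compact length space $Y$ by $k$ successive metric 2-point identifications, then $\dim\cH^1(Y)\le c-2k$.
\end{prop}

\begin{proof}
For distinct points $a,b$ of a continuum $Z$, the sequence of the pair $(Z,\{a,b\})$ gives an exact sequence and an isomorphism
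\[
0\to\Ztwo\to\cH^1(Z/\{a,b\})\to\cH^1(Z)\to0,\qquad \cH^2(Z/\{a,b\})\cong\cH^2(Z).
\]
Hence $q^*$ is injective in degree two, and it is surjective in degree one with a kernel $W$ of dimension $k$. Since $q^*$ preserves products, $w\smile\alpha=0$ for all $w\in W$ and $\alpha\in\cH^1(X)$.

Let $L\subset\cH^1(X)$ be a finite-dimensional subspace containing $W$. For small $\delta$, lift $L$ linearly to $H^1(\Omega)$, where $\Omega=N_{11\delta}(X)$. After decreasing $\delta$, the products of $W$ with $L$ vanish already on $\Omega$. Fix $n$ with $\delta_n<\delta$, and let $j\colon L\to H^1(X_n)$ be the restriction.

By Lemma~\ref{lem_transfer}, every loop in $N_\delta(X)\subset N_{2\delta}(X_n)$ is homotopic in $\Omega$, along straight lines, to a loop in $X_n$. So a class that vanishes on $X_n$ vanishes on $N_\delta(X)$, and $j$ is injective.

Now $j(L)$ is orthogonal to the $k$-dimensional space $j(W)$, and (D1) gives $\dim L\le c-k$. As $L$ was arbitrary, $\dim\cH^1(X)\le c-k$. Dividing by $W$ proves the claim.
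\end{proof}

\begin{lem}\label{lem_split}
Let $Y$ be a compact length space and $T$ a maximal cyclic subset. If the space $T$ has a local cut point $p$, then $Y$ is a metric 2-point identification of a compact length space.
\end{lem}

\begin{proof}
Choose a connected open set $U\subset T$ containing $p$ such that $U\sm\{p\}$ is the disjoint union of non-empty open sets $U_1$ and $U_2$. Both accumulate at $p$. Choose an open ball $B$ of $Y$, with center $p$ and radius $\rho$, such that $r_T(B)\subset U$. Put
\[
B_1=B\cap r_T^{-1}(U_1),\qquad B_2=B\sm(B_1\cup\{p\}).
\]
Both sets are open, since $r_T^{-1}(p)\sm\{p\}$ is a union of components of $Y\sm T$.

Consider the continuous function on $Y\sm\{p\}$ that equals $\rho-d(p,\cdot)$ on $B_1$ and $0$ elsewhere. Let $M\subset Y\times\mathbb{R}$ be the closure of its graph. This compact set consists of the graph and the points $p_1=(p,\rho)$ and $p_2=(p,0)$. The projection $f\colon M\to Y$ is a homeomorphism over $Y\sm\{p\}$.

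A geodesic from a point of $B_i$ to $p$ stays in $B_i$ until its end, so it lifts to a path ending at $p_i$. Thus every geodesic ending at $p$ lifts, and each point of $M$ is joined to $p_1$ or $p_2$. Both points lie in the closure of the connected set $f^{-1}(T\sm\{p\})$, so $M$ is connected. Lifts of short geodesics verify the hypothesis of Lemma~\ref{lem_pull}, and $(M,d_f)$ is a compact length space.

The induced bijection $M/\{p_1,p_2\}\to Y$ is 1-Lipschitz. Every geodesic of $Y$ lifts, after being cut at $p$ if necessary. By \eqref{eq_quot} the bijection is therefore an isometry.
\end{proof}

\subsection{Recognizing the Surfaces}

The next lemma carries (D2) over to the limit. Small loops near a point $x$ need not bound in $X_n$, because topology may concentrate at $x$. But they are homologous to cycles arbitrarily close to $x$, and this suffices.

\begin{lem}\label{lem_even}
Every $x\in X$ has an open neighborhood $V$ with the following property. Let $A\subset X$ be closed, with $x\in A$ and with non-empty connected complement. Then every continuous map $\varphi\colon A\to\mathbb{S}^1$ extends to an open set $O\supset A$ of $X$ in such a way that $\varphi\circ\gamma$ has even degree for all loops $\gamma$ in $O\cap V$.
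\end{lem}

\begin{proof}
Let $I_n(\rho)$ be the image of $H_1(X_n\cap N_\rho(x))$ in $H_1(X_n)$. The function $\rho\mapsto\limsup_n\dim I_n(\rho)$ is non-decreasing with values in $\{0,\dots,c\}$, so it is constant on some interval $(0,\rho_0]$. For each $\rho$ in this interval we have $I_n(\rho)\subset I_n(\rho_0)$, and therefore
\begin{equation}\label{eq_stable}
I_n(\rho)=I_n(\rho_0)\quad\text{for infinitely many }n.
\end{equation}
Put $V=X\cap N_{\rho_0}(x)$.

Given $A$ and $\varphi$, use Tietze's theorem to extend $\varphi$ to an open set $\Omega\supset A$ of $E$. Choose a continuum $K\subset X\sm A$ whose interior in $X$ contains the compact set $X\sm\Omega$. Put $O=X\sm K$, so that $\overline{O}$ is a compact subset of $\Omega$. Choose $\rho\le\rho_0$ with $N_{2\rho}(x)\subset\Omega\sm K$.

Let $\gamma$ be a loop in $O\cap V$. Lemma~\ref{lem_transfer} provides loops $\gamma_n$ in $X_n$ converging uniformly to $\gamma$, and continua $K_n$ with
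\[
X_n\cap N_{\delta_n}(K)\subset K_n\subset X_n\cap N_{5\delta_n}(K).
\]
For large $n$ the following hold:
\begin{itemize}
\item $X_n\sm K_n\subset N_{\delta_n}(O)\subset\Omega$;
\item $K_n$ meets neither $\gamma_n$ nor $N_\rho(x)$;
\item $\gamma_n$ lies in $N_{\rho_0}(x)$ and is homotopic to $\gamma$ in $\Omega$.
\end{itemize}
Take such an $n$ that also satisfies \eqref{eq_stable}. Then $\gamma_n$ is homologous in $X_n$ to a cycle $z$ in $X_n\cap N_\rho(x)$. By (D2) the two are homologous in $X_n\sm K_n$, hence in $\Omega$. But $z$ bounds in the convex set $N_\rho(x)\subset\Omega$. So $\gamma$ is null-homologous modulo two in $\Omega$, and $\varphi\circ\gamma$ has even degree.
\end{proof}

\begin{prop}\label{prop_surface}
Let $X$ arise from a compact length space $Y$ by finitely many metric 2-point identifications. If a maximal cyclic subset $T$ of $Y$ has no local cut points, it is a closed surface.
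\end{prop}

\begin{proof}
Fix $p\in T$, and let $V$ be given by Lemma~\ref{lem_even} for $x=q(p)$. Let $D$ be an open ball of $T$ about $p$ with $q(D)\subset V$. Since $D\sm\{p\}$ is connected, it contains a continuum $C$ that contains a small distance sphere of $T$ about $p$. Let $U$ be the component of $T\sm C$ containing $p$. Then $U$ is open, $U\subset D$ and $\partial U\subset C$. The set $T\sm U$ is connected, because every other component of $T\sm C$ has a boundary point in $C$.

Collapsing $T\sm U$ to a point gives a Peano space $\Sigma=U\cup\{\infty\}$ and a monotone map $\pi\colon T\to\Sigma$. We show that $\Sigma$ is a 2-sphere. Then $U$ is a plane, which proves the proposition.

No pair of points separates $\Sigma$, since $U$ minus two points is connected and dense. By Theorem~\ref{trm_kline} it remains to exclude a Jordan curve $J\subset\Sigma$ with connected complement. This complement would be non-empty, as a circle is separated by pairs of points. Given such a $J$, put
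\[
A_0=\pi^{-1}(J)\cup r_T(F)\cup\{p\},\qquad A=q\bigl(r_T^{-1}(A_0)\bigr).
\]
The set $T\sm A_0$ is the connected open set $\pi^{-1}(\Sigma\sm J)$ minus finitely many points. It is therefore non-empty and connected. Since $F\subset r_T^{-1}(A_0)$, we have $X\sm A=q(r_T^{-1}(T\sm A_0))$, which is non-empty and connected as well.

Choose a closed arc $I\subset J\cap U$ that avoids $r_T(F)\cup\{p\}$. Denote its ends by $a,b$ and put $I^\circ=I\sm\{a,b\}$, which is open in $A_0$. Let $\psi\colon A_0\to\mathbb{S}^1$ wrap $I$ once around the circle and equal $1$ outside $I^\circ$. As $\psi\circ r_T=1$ on $F$, this composition descends to a continuous map $\varphi\colon A\to\mathbb{S}^1$, and $\varphi\circ q=\psi$ on $A_0$. Extend $\varphi$ to $O$ as in Lemma~\ref{lem_even}.

The points $a$ and $b$ lie in a connected subset of $(A_0\cap D)\sm I^\circ$. If $\infty\notin J$, take $J\sm I^\circ$. If $\infty\in J$, then $C\subset A_0$, and we take the union of $C$ with the two half-open arcs that form $J\sm(I^\circ\cup\{\infty\})$. This union is connected, since both arcs accumulate on $\partial U\subset C$.

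So $a$ and $b$ lie in the same component of the open subset
\[
\{y\in D:\ q(y)\in O,\ \varphi(q(y))\ne-1\}
\]
of $T$, and a path in this subset joins them. Together with $I$ it forms a loop $\gamma$. Then $q\circ\gamma$ lies in $O\cap V$, while $\varphi\circ q\circ\gamma$ has degree $\pm1$. This contradicts Lemma~\ref{lem_even}.
\end{proof}

We can now prove the first implication of the Main Theorem.

\begin{trm}\label{trm_first}
The space $X$ arises by $k$ successive metric 2-point identifications from a geodesic generalized cactoid $Y$ with $c(Y)\le c-2k$.
\end{trm}

\begin{proof}
Consider all ways of obtaining $X$ from a compact length space $Y$ by $k\ge0$ identifications. Proposition~\ref{prop_count} gives $2k\le c$, so we may choose one with maximal $k$. By Lemma~\ref{lem_split}, no maximal cyclic subset of $Y$ has a local cut point. By Proposition~\ref{prop_surface}, all of them are closed surfaces.

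Let $T_1,\dots,T_m$ be distinct maximal cyclic subsets. For $\alpha\in H^1(T_i)$, the class $r_{T_i}^*\alpha$ restricts to $\alpha$ on $T_i$ and to zero on the others. Hence $\cH^1(Y)\to\bigoplus_iH^1(T_i)$ is onto, and Proposition~\ref{prop_count} gives $\sum_ic(T_i)\le c-2k$. In particular only finitely many maximal cyclic subsets are not 2-spheres.
\end{proof}

\section{Approximation of Generalized Cactoids}\label{sec_appr}

Let $\cL(c)$ be the class of compact metric spaces that are limits of closed length surfaces of connectivity number $c$. It is closed under Gromov-Hausdorff limits.

\begin{lem}\label{lem_slit}
A metric wedge sum of spaces in $\cL(c_1)$ and $\cL(c_2)$ lies in $\cL(c_1+c_2)$. A metric 2-point identification of a space in $\cL(c)$ lies in $\cL(c+2)$.
\end{lem}

\begin{proof}
By \eqref{eq_quot}, both operations commute with limits when the glued points converge. So let $S$ be a closed length surface or the disjoint union of two. Let $p_1\ne p_2$ be points of $S$, one in each component in the second case. It suffices to approximate $S/\{p_1,p_2\}$ by closed length surfaces of Euler characteristic $\chi(S)-2$.

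For small $\varepsilon<d(p_1,p_2)/2$, choose unit speed geodesics $\sigma_i\colon[0,\varepsilon]\to S$ starting at $p_i$. Let $\sigma$ be the union of their images. By the Schoenflies theorem each is a straight segment in a suitable chart (cf.\ \cite[Section~10]{Moi77}). Cut $S$ open along both. Each slit becomes a boundary circle made of two copies of $[0,\varepsilon]$. Glue the two circles by a homeomorphism that preserves the parameter $t\in[0,\varepsilon]$. The result is a closed surface $M$ with $\chi(M)=\chi(S)-2$. If $\Gamma$ denotes the seam, then $M\sm\Gamma=S\sm\sigma$.

Give $(S/\sigma)\times\mathbb{R}$ the maximum metric. The map
\[
S\to(S/\sigma)\times\mathbb{R},\qquad y\mapsto\bigl([y],\,d(y,\{p_1,p_2\})\bigr)
\]
is 1-Lipschitz and sends $\sigma_i(t)$ to $([\sigma],t)$. So it induces a continuous map $f=(f_1,f_2)$ on $M$ whose fibers have at most two points. The circle $\Gamma$ has $f$-length $2\varepsilon$.

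A geodesic of $S$ that meets $\sigma$ at most in its last point lifts to $M$. Indeed, the limit set of the lift at that end is connected and lies in a finite fiber, so it is a point. The $f$-length of the lift is at most the length of the geodesic.

This verifies the hypothesis of Lemma~\ref{lem_pull} at points $m\notin\Gamma$. If $m'\to m\in\Gamma$, first join $m'$ to $\Gamma$ by the lift of a shortest path to $\sigma$. The $f$-lengths of these lifts tend to zero. Since $M$ is compact and the fibers are finite, the lifts shrink to $m$. Short arcs of $\Gamma$ then complete the connection to $m$. Hence $(M,d_f)$ is a length surface.

For $m,m'\in M$ we have
\[
d(f_1(m),f_1(m'))\le d_f(m,m')\le d(f_1(m),f_1(m'))+\varepsilon .
\]
For the upper bound, consider \eqref{eq_quot} with $A=\sigma$. If the second term realizes the minimum, lift shortest paths to $\sigma$ and join their ends in $\Gamma$. Otherwise a geodesic between the two points misses $\sigma$ and lifts.

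Again by \eqref{eq_quot}, the projection $S/\{p_1,p_2\}\to S/\sigma$ changes distances by at most $2\varepsilon$. Both this projection and $f_1$ are onto. So $M$ has Gromov-Hausdorff distance at most $3\varepsilon$ from $S/\{p_1,p_2\}$.
\end{proof}

\begin{lem}\label{lem_wedge}
Let $Y$ be a compact length space with more than one point. Every finite subset of $Y$ lies in a set $Z\subset Y$ which, with the restricted metric, is a successive metric wedge sum of finitely many geodesic segments and distinct maximal cyclic subsets of $Y$.
\end{lem}

\begin{proof}
We may assume that at least two points are given. Start with one, and join each further point by a shortest path to the set constructed so far. This gives a finite tree $G$ with geodesic edges.

Let $\cT$ be the family of maximal cyclic subsets that meet the interiors of two different edges. Suppose that $T\in\cT$ meets the interior of an edge $e$. Since $T\cap e$ and $T\cap G$ are connected, $T\cap e$ is a non-degenerate segment containing an end of $e$. By Lemma~\ref{lem_cyclic}, each end of $e$ accounts for at most one such $T$. So $\cT$ is finite, and $e\sm\bigcup\cT$ is an interval or empty.

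Call the members of $\cT$ and the closures of these intervals \emph{pieces}. Distinct pieces have finite intersection, and their union $Z=G\cup\bigcup\cT$ is connected.

\emph{No Jordan curve in $Y$ meets two different pieces in infinite sets.} To see this, let $T$ be the maximal cyclic subset containing the curve. If $T\in\cT$, then $T$ is itself a piece. If not, $T$ meets each member of $\cT$ in at most one point, and it meets the interior of at most one edge.

Order the pieces so that each piece $P$ after the first meets the union $Q$ of its predecessors. Suppose that the finite set $P\cap Q$ has more than one point. Then some arc in $P$ meets $Q$ exactly in its ends, and an arc in $Q$ closes it up to a forbidden Jordan curve. So $P\cap Q$ is a single point $z$.

If a geodesic from $P$ to $Q$ missed $z$, it would contain an arc that meets $P$ only in its first point and $Q$ only in its last. Arcs to $z$ in $P$ and in $Q$ would again complete a forbidden Jordan curve. Hence $d(x,y)=d(x,z)+d(z,y)$ for $x\in P$ and $y\in Q$. This says that $P\cup Q$ is the metric wedge sum of $P$ and $Q$.
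\end{proof}

The next theorem completes the proof of the Main Theorem.

\begin{trm}\label{trm_second}
If $X$ arises by $k$ successive metric 2-point identifications from a geodesic generalized cactoid $Y$ with $c(Y)\le c-2k$, then $X\in\cL(c)$.
\end{trm}

\begin{proof}
By rescaling surfaces, a point lies in $\cL(b)$ for every $b\ge0$. Wedging with a point thus gives $\cL(a)\subset\cL(a+b)$ by Lemma~\ref{lem_slit}. A segment lies in $\cL(0)$, being a limit of thin ellipsoids.

Consequently every set $Z\subset Y$ from Lemma~\ref{lem_wedge} lies in $\cL(c-2k)$. Applying that lemma to finer and finer nets, we obtain $Y\in\cL(c-2k)$. This also holds if $Y$ is a point. Now $k$ applications of Lemma~\ref{lem_slit} give $X\in\cL(c)$.
\end{proof}

\section{Orientability}\label{sec_or}

Recall that a closed surface is orientable exactly if all classes in its first cohomology with coefficients in $\Ztwo$ have square zero.

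\begin{proof}[Proof of Corollary~\ref{cor_fixed}]
\emph{Sufficiency.} Topologically, each approximating surface built in Section~\ref{sec_appr} is a connected sum with $k$ handles attached. The summands are the members of $\cT$, some spheres, and an arbitrary closed surface $R$ with $c(R)=c-2k-\sum_{T\in\cT}c(T)$. The two possible gluings in Lemma~\ref{lem_slit} differ by a reflection, so each handle can be chosen to preserve or to destroy orientability.

If $S$ is orientable, then $c(R)$ is even by a), and we make all choices orientable. Otherwise we can make the result non-orientable unless $k=c(R)=0$ and all members of $\cT$ are orientable. In that case $c(Y)=c$ and all other maximal cyclic subsets are spheres, which b) excludes.

\emph{Necessity of b).} Let all $X_n$ be homeomorphic to $S$, and take $Y$ from Theorem~\ref{trm_first}. Suppose that $c(Y)=c$ and that all maximal cyclic subsets are orientable. Then $k=0$, and the classes $r_T^*\alpha$ span a $c$-dimensional space $L\subset\cH^1(X)$. Squaring is additive, so it vanishes on $L$. In the proof of Proposition~\ref{prop_count}, choose $\Omega$ so small that these squares vanish on it. Then $j\colon L\to H^1(X_n)$ is bijective, and $S$ is orientable.

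\emph{Necessity of a).} Let $T$ be a maximal cyclic subset of the same $Y$. It suffices to find a map $X_n\to T$ of non-zero degree modulo two, since such a map pulls non-zero squares back to non-zero squares.

Collapsing an arc through $r_T(F)$ does not change the topological type of $T$. So $r_T$ induces a monotone map $g\colon X\to T$. As $T$ is an ANR, $g$ extends to a neighborhood of $X$ in $E$. Choose $c+2$ disjoint closed discs in $T$, with centers $y_i$, that avoid the collapsed point. Their boundaries lift to loops $\gamma_i$ in $X$. Let $K_i\subset X$ be the preimage of a smaller closed disc about $y_i$. Let $K_{i,n}\subset X_n$ be the continua obtained from $K_i$ by Lemma~\ref{lem_transfer} with $\delta=\delta_n$. For large $n$ they are disjoint, and $g(X_n\sm K_{i,n})$ misses $y_i$.

Put $X_n'=X_n\sm\bigcup_iK_{i,n}$ and $T'=T\sm\{y_1,\dots,y_{c+2}\}$. Approximating the $\gamma_i$ by loops in $X_n'$ shows that $g_*\colon H_1(X_n')\to H_1(T')$ has rank at least $c+1$ for large $n$. It is therefore non-zero on the kernel of $H_1(X_n')\to H_1(X_n)$. By exactness, $g_*\colon H_2(X_n,X_n')\to H_2(T,T')$ is non-zero. This map is the direct sum of the maps
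\[
\Ztwo=H_2(X_n,X_n\sm K_{i,n})\to H_2(T,T\sm\{y_i\})=\Ztwo,
\]
and each of them is multiplication by the degree of $g|_{X_n}$. Hence this degree is non-zero.
\end{proof}

\end{document}
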